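# Non-homogeneous systems of hydrodynamic type with Lax pairs: classification for any number of components

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the $1+1$-dimensional non-homogeneous systems of hydrodynamic type that have a Lax pair with movable simple poles, for any number $n\ge 2$ of components. Each system corresponds to a compact Riemann surface of genus $\gamma$, a Lie algebra of codimension $n+1-3\gamma$ in the formal vector fields at finitely many of its points, and two characters of this algebra. Genus $\gamma$ occurs exactly when $n\ge 3\gamma+1$. We prove a conjecture of Odesskii and Sokolov, list all cases with $n=3$, and find all non-rational systems with $n=4$.

## 1 Introduction

Homogeneous $1+1$-dimensional systems of hydrodynamic type have a well developed integrability theory [1, 2]. Much less is known when source terms are present:
$$u_{i,t}=\sum_{j=1}^n a_{ij}(\mathbf u)\,u_{j,x}+b_i(\mathbf u),\qquad i=1,\dots,n. \tag{1.1}$$
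The model case is the Gibbons–Tsarev system [3, 4]
$$u_t=vu_x+\frac1{v-u},\qquad v_t=uv_x+\frac1{u-v}. \tag{1.2}$$
It is the compatibility condition of a pair
$$\Psi_x=f(\lambda,\mathbf u)\Psi_\lambda,\qquad \Psi_t=g(\lambda,\mathbf u)\Psi_\lambda, \tag{1.3}$$
in which $f$ and $g$ have simple poles at $\lambda=u$ and $\lambda=v$. Pairs containing $\lambda$-derivatives were studied in [5]. An $n$-component version of (1.2) was found by Ferapontov and Fordy [6]; see also [7].

Odesskii and Sokolov [8] set out to describe all systems (1.1) that have a pair (1.3) with simple poles at $\lambda=u_1,\dots,u_n$, with no assumption of rationality in $\lambda$. They reduced the problem to a functional equation and constructed rational solutions for every $n$. They solved the equation for $n=2$, and for $n=3$ under an additional ansatz. They also conjectured that the functions attached to the different poles always coincide [8, Remark 2], and stated that this is proved for $n=2,3$. We know of no later progress on the classification. Gibbons–Tsarev type systems on curves of positive genus appear in [9, 10], but there the moduli of the curve are among the unknowns.

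Here we solve the problem for every $n$. The parameter $\lambda$ always lives on a fixed compact Riemann surface, which need not be the sphere.

In Section 2 we extract from the compatibility conditions a commutation relation between derivatives of $f$ and $g$.

In Section 3 we construct an integrable system from a curve, a Lie algebra of formal vector fields and two characters. We determine which genera occur and write down an elliptic system for each $n\ge4$.

In Section 4 we prove that the construction gives all integrable systems (Theorem 1) and that a system determines its data (Theorem 2). The conjecture of [8] follows.

In Section 5 we list the data for $n=2,3$, and the data of positive genus for $n=4$. For $n=2$ this recovers the classification of [8].

Several ideas come from other work. Recovering functions from vector fields by identity (4.1) is due to Razmyslov [11]. Obtaining a curve from the functions that stabilize a linear space is familiar from commuting differential operators [12]. Fields of ratios of vector fields were used by Buzaglo and Ingalls [13]. Petukhov and Sierra [14] showed that subalgebras of finite codimension in the Witt algebra are given by conditions on jets. The papers [13, 14] start from a Lie algebra on an algebraic curve. In our problem neither the curve nor closure under the bracket is known in advance.

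## 2 Lax pairs with movable poles

Let $n\ge2$. Let $\Omega$ be a connected Riemann surface, for example a domain in the $\lambda$-plane, and let $U_1,\dots,U_n$ be disjoint coordinate discs in $\Omega$. The point $\mathbf u$ varies in $U=U_1\times\dots\times U_n$, which we may shrink at any time. We regard $f,g$ as vector fields on $\Omega$ depending on $\mathbf u$, and write $[f,g]=fg_\lambda-gf_\lambda$ and $\partial_i=\partial/\partial u_i$. The word *field*, when applied to $f$, $g$, $\xi$, $\eta$, means a meromorphic vector field.

We assume that $f,g$ are meromorphic on $\Omega\times U$ and that on $U_i\times U$
$$f=\frac{\phi_i(\mathbf u)}{\lambda-u_i}+\text{holomorphic},\qquad g=\frac{\psi_i(\mathbf u)}{\lambda-u_i}+\text{holomorphic},$$
where $\phi_i\neq0$ and the ratios $a_i=\psi_i/\phi_i$ are pairwise distinct. This is the setting of [8], with connectedness made explicit. Other poles are allowed. We call (1.1) *integrable* if $f_t-g_x+[f,g]=0$ holds by virtue of (1.1) for some such pair.

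As in [8], the double poles in the coefficients of $u_{j,x}$ give $a_{ij}=a_i\delta_{ij}$. Compatibility then means
$$\partial_ig=a_i\,\partial_if,\qquad i=1,\dots,n, \tag{2.1}$$
$$[f,g]=-\sum_i b_i\,\partial_if. \tag{2.2}$$
The residue of (2.1) at $u_i$ gives $\partial_ia_i=0$. Hence the field
$$k_i=g-a_if$$
is regular at $u_i$ and independent of $u_i$. The double pole of (2.2) at $u_i$ gives
$$b_i=-k_i(u_i). \tag{2.3}$$

**Remark 1.** Connectedness is needed. If $\Omega$ consists of $n$ separate discs, one can take distinct constants $a_i$ and put $f=F_i(\lambda-u_i)$, $g=a_if$ on the $i$-th disc. Here $F_i$ is any function with a simple pole at $0$. $\square$

For fixed $\mathbf u$ we introduce the following spaces of fields on $\Omega$:

- $\mathcal A_0$ is the span of $\partial_i^mf$, where $1\le i\le n$ and $m\ge1$;
- $\mathcal A=\mathcal A_0+\mathbb Cf+\mathbb Cg$;
- $\mathcal B_i$ consists of the elements of $\mathcal A$ that are regular at all $u_j$ with $j\ne i$;
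- $\mathcal C_i$ consists of the elements of $\mathcal A$ that are regular at $u_i$.

Thus $\mathcal B_j\subset\mathcal C_i$ for $j\ne i$.

**Lemma 1.**

(a) All $\mathbf u$-derivatives of $f$ and $g$ of positive order lie in $\mathcal A_0$.

(b) The fields $f,g,\partial_i^mf$ form a basis of $\mathcal A$. An element of $\mathcal A$ is determined by its principal parts at $u_1,\dots,u_n$, and these fill a subspace of codimension $n-2$ among all collections of principal parts. An element of $\mathcal A_0$ with at most simple poles at $u_1,\dots,u_n$ is zero.

(c) The space $\mathcal C_i$ is spanned by $\partial_j^mk_i$ with $j\ne i$, $m\ge0$. Moreover, $\mathcal A=\mathcal C_1+\mathcal C_2$.

**Proof.** Cross-differentiation of (2.1) gives
$$(a_i-a_j)\,\partial_i\partial_jf=(\partial_ia_j)\,\partial_jf-(\partial_ja_i)\,\partial_if.$$
By induction on $m$, the field $\partial_j\partial_i^mf$ is a combination of $\partial_jf,\partial_if,\dots,\partial_i^mf$ with holomorphic coefficients. This proves (a).

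The field $\partial_i^mf$ has a pole of order exactly $m+1$ at $u_i$ and at most simple poles at the other $u_j$. The residue vectors of $f$ and $g$ are independent. This proves (b).

For $j\neq i$ the residue of $k_i$ at $u_j$ is $(a_j-a_i)\phi_j\ne0$. So $\partial_j^mk_i\in\mathcal C_i$ has a pole of order $m+1$ at $u_j$ and at most simple poles at the other points $u_l$. Subtracting such fields reduces any element of $\mathcal C_i$ to a multiple of $k_i$. In the same way any element of $\mathcal A$ reduces modulo $\mathcal C_1+\mathcal C_2$ to the span of $f,g$, which is the span of $k_1,k_2$. $\square$

**Lemma 2.** At all points $\mathbf p$ of an open dense subset of $U$ we have $[\mathcal B_i,\mathcal C_i]\subset\mathcal A_0$ for every $i$.

**Proof.** Take $i=1$. Let $\mathcal B^N(\mathbf u)$ consist of the elements of $\mathcal B_1$ whose pole at $u_1$ has order at most $N+1$. These are the combinations of $k_1,f,\partial_1f,\dots,\partial_1^Nf$ with zero residues at $u_2,\dots,u_n$. Choose $\mathbf p$ so that the rank of these $n-1$ conditions attains, for large $N$, its maximum over all $\mathbf u$ and $N$. Such points form an open dense set. For large $N$ the spaces $\mathcal B^N(\mathbf u)$ then form a holomorphic vector bundle near $\mathbf p$.

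Restrict this bundle to the slice $u_1=p_1$. A local section is holomorphic near $\lambda=u_2,\dots,u_n$ and has a pole of order at most $N+1$ at the fixed point $p_1$. Its derivatives in $u_2,\dots,u_n$ have the same properties, and they lie in $\mathcal A$ by Lemma 1(a). So they are again sections. Solving the resulting linear ODEs along lines through $\mathbf p$ shows that $\mathcal B^N(\mathbf u)$ is a constant space of fields on the slice.

Hence any $\xi\in\mathcal B_1(\mathbf p)$ can be written on the slice as
$$\xi=c\,k_1+\sum_{m=0}^Nc_m\,\partial_1^mf,$$
with $c,c_m$ holomorphic in $u_2,\dots,u_n$. Since $k_1$ does not depend on $u_1$, equation (2.2) gives
$$[\xi,k_1]=\sum_mc_m\,\partial_1^m[f,g]=-\sum_mc_m\,\partial_1^m\Big(\sum_jb_j\,\partial_jf\Big).$$
Differentiate this identity any number of times in $u_j$, $j\ne1$, and set $\mathbf u=\mathbf p$. By Lemma 1(a) we obtain $[\xi,\partial_j^lk_1]\in\mathcal A_0$ for all $l\ge0$. It remains to use Lemma 1(c). $\square$

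## 3 A class of integrable systems on curves of arbitrary genus

### 3.1 General construction

Let $X$ be a compact connected Riemann surface of genus $\gamma$, and let $S\subset X$ be a finite non-empty set with local coordinates $z_s$. Put
$$W=\bigoplus_{s\in S}\mathbb C[[z_s]]\,\partial_{z_s}.$$
Let $W(N)\subset W$ consist of the elements vanishing to order at least $N$ at each point of $S$. A subspace is *open* if it contains some $W(N)$. The expansion of a field $\xi$ at $S$ is denoted by $\hat\xi$. A *character* of an open subalgebra is a linear functional with open kernel that vanishes on all brackets.

**Definition.** A *datum* $(X,S,\mathfrak a,\chi)$ consists of $X$ and $S$ as above, together with:

1. an open Lie subalgebra $\mathfrak a\subset W$ whose elements vanish at every point of $S$, and which contains the expansion of no non-zero holomorphic field on $X$;
2. a pair $\chi=(\chi_1,\chi_2)$ of linearly independent characters of $\mathfrak a$.

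We put $\mathfrak a_0=\ker\chi$. The *number of components* of the datum is
$$n=\operatorname{codim}_W\mathfrak a+3\gamma-1. \tag{3.1}$$

For an open subspace $\mathfrak b\subset W$, let $V(\mathfrak b)$ be the space of meromorphic quadratic differentials $q$ with poles only in $S$ such that $\langle q,\beta\rangle:=\sum_s\operatorname{res}_s(q\beta)=0$ for all $\beta\in\mathfrak b$. We need the following form of Serre duality.

**Lemma 3.** Suppose that $\mathfrak b$ contains the expansion of no non-zero holomorphic field. Then $\dim V(\mathfrak b)=\operatorname{codim}\mathfrak b+3\gamma-3$. A finite collection $\theta$ of principal parts on $X\setminus S$ is the collection of all principal parts of a field $\xi$ with $\hat\xi\in\mathfrak b$ if and only if $\sum\operatorname{res}(q\theta)=0$ for all $q\in V(\mathfrak b)$. Such a field is unique.

**Proof.** Take $N$ large. The space $H$ of quadratic differentials with poles of order at most $N$ on $S$, and no other poles, has dimension $N|S|+3\gamma-3$. By Serre duality, $\theta$ and a jet $\beta\in W/W(N)$ come from one field if and only if $\sum\operatorname{res}(q\theta)+\langle q,\beta\rangle=0$ for all $q\in H$. Taking $\theta=0$, we see that $\mathfrak b/W(N)$ embeds in $H^*$. The annihilator of its image is $V(\mathfrak b)$. All the statements follow. $\square$

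We also use *approximation*: if a pole of unrestricted order is allowed at one point of $X$, then finite Laurent jets of a field can be prescribed at finitely many other points, with no further poles. This follows from the Riemann–Roch theorem.

**Proposition 1.** Let a datum with $n$ components be given. For generic $u_1,\dots,u_n\in X\setminus S$ there are unique fields $f,g$, holomorphic except for simple poles at the $u_i$, such that
$$\hat f,\hat g\in\mathfrak a,\qquad \chi(\hat f)=(1,0),\qquad\chi(\hat g)=(0,1).$$
They form a Lax pair, in the sense of Section 2, for the system
$$u_{i,t}+\chi_1(\hat k_i)\,u_{i,x}+k_i(u_i)=0,\qquad i=1,\dots,n. \tag{3.2}$$
Here $k_i$ is the unique field with $\hat k_i\in\mathfrak a$ and $\chi_2(\hat k_i)=1$ whose only singularities are simple poles at the $u_j$, $j\ne i$.

**Proof.** By Lemma 3, $\dim V(\mathfrak a)=n-2$ and $\dim V(\mathfrak a_0)=n$. So the pairing identifies $V(\mathfrak a_0)/V(\mathfrak a)$ with $(\mathfrak a/\mathfrak a_0)^*$. Choose a basis $q_0,\dots,q_{n-3}$ of $V(\mathfrak a)$. Complete it by $q_{n-2},q_{n-1}\in V(\mathfrak a_0)$ whose pairings with $\mathfrak a$ are $-\chi_1,-\chi_2$.

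By Lemma 3 and the residue theorem, the required fields correspond to the solutions $\phi_i,\psi_i$ of
$$\sum_iq_j(u_i)\phi_i=\delta_{j,n-2},\qquad\sum_iq_j(u_i)\psi_i=\delta_{j,n-1},\qquad j=0,\dots,n-1. \tag{3.3}$$
The $q_j$ are linearly independent, so all minors of the matrix $(q_j(u_i))$ are generically non-zero. Therefore (3.3) has a unique solution, and $\phi_i\ne0$. By Jacobi's formula for the minors of an inverse matrix, $\phi_i\psi_j-\phi_j\psi_i\ne0$ for $i\ne j$. Thus the $a_i=\psi_i/\phi_i$ are distinct.

The fields $f,g$ are determined by linear conditions depending algebraically on $\mathbf u$. They are therefore rational in $\mathbf u$, and regular where $\det(q_j(u_i))\ne0$. At such points:

$(*)$ a field with expansion in $\mathfrak a_0$, holomorphic except for at most simple poles at the $u_i$, is zero.

It follows that the field $k_i$ of the statement equals $g-a_if$, and that $\chi(\hat k_i)=(-a_i,1)$. Put $b_i=-k_i(u_i)$ and consider
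$$\partial_ig-a_i\partial_if\qquad\text{and}\qquad [f,g]+\sum_ib_i\partial_if.$$
Their expansions lie in $\mathfrak a_0$, because $\chi(\hat f)$ and $\chi(\hat g)$ are constant and $[\mathfrak a,\mathfrak a]\subset\mathfrak a_0$. The double pole of the first field cancels by the definition of $a_i$. Near $u_i$ we have $[f,g]=[f,k_i]$, with leading term $k_i(u_i)\phi_i(\lambda-u_i)^{-2}$. So the second field also has at most simple poles. By $(*)$ both vanish, which gives (2.1) and (2.2). $\square$

**Remark 2.** Proposition 1 of [8] is the case in which $\gamma=0$ and $\mathfrak a$ is given by linear relations between the first derivatives of a field at its zeros $s\in S$. In general, a linear change of $x,t$ acts on $\chi$ by the same matrix, since $\chi(\hat f\,dx+\hat g\,dt)=(dx,dt)$. $\square$

### 3.2 The principal series

At a point with coordinate $z$ put $e_k=z^{k+1}\partial_z$, so that $[e_k,e_l]=(l-k)e_{k+l}$. Write $\xi=\sum\xi_ke_k$ and $L_m=z^{m+1}\mathbb C[[z]]\partial_z$. For $m\ge0$ the algebra $L_m$ has codimension $m+1$, and its characters are spanned by $\xi_m,\dots,\xi_{2m}$.

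**Proposition 2.** A given surface of genus $\gamma$ carries a datum with $n$ components if and only if $n\ge\max(2,3\gamma+1)$.

**Proof.** If $\operatorname{codim}\mathfrak a=1$, then $\mathfrak a=L_0$, which has only one character up to scale. Hence $\operatorname{codim}\mathfrak a\ge2$ and $n\ge3\gamma+1$. If $\gamma=0$, the three-dimensional space of holomorphic fields embeds in $W/\mathfrak a$, so $n\ge2$.

Conversely, take one point and put
$$\mathfrak a=L_m,\qquad m=n-3\gamma\ge1,\qquad\chi=(-\xi_{m+1},\xi_m). \tag{3.4}$$
A holomorphic field with expansion in $\mathfrak a$ is zero. For $\gamma=0$ it has a zero of order at least 3, and for $\gamma\ge1$ one zero suffices. $\square$

Put $\Sigma_i=\sum_{j\ne i}u_j$.

**Example 1.** For $X=\mathbb P^1$ and $z=1/\lambda$, the datum (3.4) gives $k_i=-\prod_{j\ne i}(\lambda-u_j)^{-1}$ and
$$u_{i,t}=\Sigma_i\,u_{i,x}+\prod_{j\ne i}(u_i-u_j)^{-1}.$$
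This is the system of [6]. For $n=2$ it becomes (1.2) after changing the signs of $x$ and $t$. $\square$

**Example 2.** Let $X$ be an elliptic curve with Weierstrass functions $\sigma,\zeta$. Take $z=\lambda$ and $n\ge4$. Then (3.4) gives
$$k_i=\frac{\sigma(\lambda)^{n-2}\,\sigma(\Sigma_i-\lambda)}{\sigma(\Sigma_i)}\prod_{j\ne i}\frac{\sigma(u_j)}{\sigma(u_j-\lambda)}.$$
Indeed, this function is elliptic, has the required poles, and begins with $\lambda^{n-2}$. Its next Taylor coefficient is $a_i$, and we obtain
$$u_{i,t}=\Big(\sum_{j\ne i}\zeta(u_j)-\zeta(\Sigma_i)\Big)u_{i,x}-\frac{\sigma(u_i)^{n-2}\,\sigma(\Sigma_i-u_i)}{\sigma(\Sigma_i)}\prod_{j\ne i}\frac{\sigma(u_j)}{\sigma(u_j-u_i)}. \tag{3.5}$$
The Lax pair is $f=(k_1-k_2)/(a_2-a_1)$, $g=k_1+a_1f$. $\square$

## 4 Classification for arbitrary $n$

**Theorem 1.** Let (1.1) be integrable, with Lax pair $f,g$. After shrinking $U$, there exist a datum $(X,S,\mathfrak a,\chi)$ with $n$ components and a holomorphic map $\pi:\Omega\to X$ with the following properties. The map $\pi$ sends the $U_i$ biholomorphically onto disjoint discs in $X\setminus S$. The fields $f,g$ are the pull-backs of the fields of Proposition 1 with poles at $\pi(u_1),\dots,\pi(u_n)$. In particular, (1.1) is the system (3.2).

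**Proof.** Fix $\mathbf p$ as in Lemma 2, and take all the spaces of Section 2 at $\mathbf p$. For spaces of fields write $A\prec B$ if $A\cap B$ has finite codimension in $A$. Write $A\sim B$ if $A\prec B$ and $B\prec A$.

By Lemma 1(b), $\mathcal B_i$ contains fields with a pole of any sufficiently large order at $p_i$, and its fields of bounded pole order form a finite-dimensional space. In any space with these two properties, elimination of leading terms shows:

(O) a subspace has finite codimension if and only if it contains fields of every sufficiently large pole order.

*Step 1. A field of algebraic functions.* The linear operators $T$ on fields with $T\mathcal B_i\prec\mathcal B_i$ form an associative algebra. It contains $\operatorname{ad}\eta$ for every $\eta\in\mathcal C_i$. Indeed, $[\eta,\mathcal B_i]\subset\mathcal A$ by Lemma 2, and these brackets have poles of bounded order at the $p_j$, $j\ne i$.

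Let $K_i$ be the algebra of meromorphic functions $w$ on $\Omega$ such that $w\mathcal B_i\prec\mathcal B_i$. We use the identity [11]
$$\sum_{\nu\in S_3}\operatorname{sgn}\nu\;\operatorname{ad}\eta_{\nu(1)}\operatorname{ad}\eta_{\nu(2)}\operatorname{ad}\eta_{\nu(3)}=-2\operatorname{Wr}(\eta_1,\eta_2,\eta_3), \tag{4.1}$$
whose right side is multiplication by the Wronskian. It suffices to check (4.1) on monomials. For $\eta_1,\eta_2,\eta_3=e_a,e_b,e_c$ acting on $e_m$, it says that the antisymmetrization of $(m-c)(m+c-b)(m+c+b-a)$ equals $-2(b-a)(c-a)(c-b)$.

Choose $\eta_1,\eta_2,\eta_3\in\mathcal B_j$, $j\ne i$, with poles of distinct orders at $p_j$. Their Wronskian has a pole at $p_j$ and lies in $K_i$. So $K_i\neq\mathbb C$.

Let $0\ne w\in K_i$. The space $\mathcal B_i\cap w^{-1}\mathcal B_i$ has finite codimension in $\mathcal B_i$. Multiplication by $w$ shifts pole orders by a constant, so by (O) the same is true of $w\mathcal B_i\cap\mathcal B_i$. Hence $w^{-1}\in K_i$, and $K_i$ is a field of functions. In particular, it contains a function with a pole at $p_i$.

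Let $y\in K_i$ be any function with a pole at $p_i$. By (O), every $\xi\in\mathcal B_i$ of large pole order has the same leading term as some $y\xi'$, where $\xi'\in\mathcal B_i\cap y^{-1}\mathcal B_i$. Induction on the pole order gives
$$\mathcal B_i\subset\mathbb C[y]\,F\quad\text{for some finite-dimensional }F\subset\mathcal B_i. \tag{4.2}$$

Thus $\mathbb C(y)\mathcal B_i$ has finite dimension over $\mathbb C(y)$. Among the subspaces $\mathcal B'\subset\mathcal B_i$ of finite codimension, choose one for which $E=\mathbb C(y)\mathcal B'$ has the least dimension. For non-zero $w\in K_i$, the subspace $\mathcal B'\cap w^{-1}\mathcal B'$ also has finite codimension, so it spans $E$. Hence $wE\subset E$. Since $E\ne0$, the field $K_i$ is a finite extension of $\mathbb C(y)$.

*Step 2. The curve.* Let $\eta\in\mathcal C_i$ and $w\in K_i$. The commutator of $\operatorname{ad}\eta$ with multiplication by $w$ is multiplication by $\eta(w)$. So $\eta(K_i)\subset K_i$. Consequently the ratio $\eta/\eta'=\eta(y)/\eta'(y)$ of two non-zero elements of $\mathcal C_i$ lies in $K_i$.

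For $j\ne i$, each element of $K_j$ is a ratio of two elements of $\mathcal B_j\subset\mathcal C_i$. Hence $K_j\subset K_i$, and all the $K_i$ equal one field $K$.

Let $X$ be the compact Riemann surface with function field $K$. The inclusion of $K$ in the meromorphic functions on $\Omega$ defines a non-constant holomorphic map $\pi:\Omega\to X$. Since $\mathcal A=\mathcal C_1+\mathcal C_2$ preserves $K$, every element of $\mathcal A$ is the pull-back of a field on $X$, and we identify the two.

Some ratio of elements of $\mathcal B_i$ has a simple zero at $p_i$, so $\pi$ is unramified at $p_i$. The points $P_i=\pi(p_i)$ are distinct, because $\mathcal B_i$ contains fields with a pole at $p_i$ and none at the other $p_j$. Put $P=\{P_1,\dots,P_n\}$.

Let $\mathcal V_i$ and $\mathcal V$ be the spaces of fields on $X$ holomorphic outside $P_i$ and outside $P$, respectively. Apply (4.2) to a function $y$ whose only pole on $X$ is $P_i$. It shows that the poles of $\mathcal B_i$ outside $P_i$ are bounded by a fixed divisor. So $\mathcal B_i\prec\mathcal V_i$, and (O) gives $\mathcal B_i\sim\mathcal V_i$.

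Now $\sum\mathcal B_i\sim\mathcal A$ by Lemma 1(b), and $\sum\mathcal V_i\sim\mathcal V$ by the Riemann–Roch theorem. Therefore
$$\mathcal A_0\sim\mathcal A\sim\mathcal V. \tag{4.3}$$

*Step 3. The space $\mathcal A_0$ is given by conditions on jets.* Fix $i<n$ and put
$$\mathcal E=\{\xi\in\mathcal V_i:[\xi,\mathcal V_n]\subset\mathcal A_0\}.$$
This space has finite codimension in $\mathcal V_i$. Indeed, $[\mathcal B_i,\mathcal B_n]\subset\mathcal A_0$, and $\mathcal V_n$ is spanned by $\mathcal V_n\cap\mathcal B_n$ and finitely many further fields. By (4.3), each of these further fields imposes finitely many linear conditions on $\xi\in\mathcal V_i\cap\mathcal B_i$.

Choose a non-constant $r\in K$ whose only pole is $P_i$. Choose a non-zero $w\in K$ such that $w$ and $rw$ are holomorphic outside $P_n$. For $\xi\in\mathcal E\cap r^{-1}\mathcal E$ and $\eta\in\mathcal V_n$ we have
$$2w\,\xi(r)\,\eta=[\xi,rw\eta]-[r\xi,w\eta]\in\mathcal A_0.$$
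Thus $\rho\mathcal V_n\subset\mathcal A_0$ for all the functions $\rho=w\,\xi(r)$. By (O), these functions have poles of unbounded order at $P_i$.

The ring of functions regular on $X\setminus\{P_n\}$ is a Dedekind domain. So a finite sum $\sum_l\rho_l\mathcal V_n$ consists of all fields $\vartheta$ with $\operatorname{ord}_x\vartheta\ge\min_l\operatorname{ord}_x\rho_l$ for every $x\ne P_n$. Fix one non-zero function $\rho_0$ of the above kind, and add functions with arbitrarily high poles at $P_1,\dots,P_{n-1}$. We find that $\mathcal A_0$ contains every field in $\mathcal V$ that is divisible by $\rho_0$ outside $P$.

Together with (4.3), this gives a finite set $S\subset X\setminus P$ and an integer $N$ such that:

- the elements of $\mathcal A$ are holomorphic outside $P\cup S$ and have poles of order at most $N$ on $S$;
- $\mathcal A_0$ contains all fields in $\mathcal V$ vanishing to order at least $N$ on $S$.

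*Step 4. The datum.* In the space of formal Laurent fields at $S$ put
$$\mathfrak a=\hat{\mathcal A}+W(N),\qquad \mathfrak a_0=\hat{\mathcal A}_0+W(N).$$
By Step 3:

$(\dagger)$ a field holomorphic outside $P\cup S$ lies in $\mathcal A$ (in $\mathcal A_0$) if and only if its expansion lies in $\mathfrak a$ (in $\mathfrak a_0$).

In particular, $\mathfrak a/\mathfrak a_0\cong\mathcal A/\mathcal A_0$. Define $\chi:\mathfrak a\to\mathbb C^2$ by $\ker\chi=\mathfrak a_0$, $\chi(\hat f)=(1,0)$ and $\chi(\hat g)=(0,1)$, where $f,g$ are taken at $\mathbf p$.

Let $\alpha,\beta\in\mathfrak a$. Approximate them to high order by fields holomorphic outside $S\cup\{P_1\}$ and outside $S\cup\{P_2\}$, respectively. By $(\dagger)$ these fields lie in $\mathcal B_1$ and $\mathcal B_2$, so their bracket lies in $\mathcal A_0$. Since $\mathfrak a_0\supset W(N)$, we conclude that
$$[\mathfrak a,\mathfrak a]\subset\mathfrak a_0.$$

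Let $v$ be the least order of vanishing at $s\in S$ of an element of $\mathfrak a$, attained by $\alpha$. Suppose that $v\le0$. For $m\ge1$ the operator $\operatorname{ad}\alpha$ maps $z_s^m\mathbb C[[z_s]]\partial_{z_s}$ onto $z_s^{m+v-1}\mathbb C[[z_s]]\partial_{z_s}$. By descending induction, $\mathfrak a_0$ contains the whole summand $\mathbb C[[z_s]]\partial_{z_s}$.

If $v<0$, then $[\alpha,\partial_{z_s}]\in\mathfrak a$ has order $v-1$, which is impossible. So $v=0$, the point $s$ imposes no condition, and we delete it from $S$. After these deletions $(\dagger)$ still holds, and $\mathfrak a$ is an open subalgebra of $W$ vanishing on $S$. The set $S$ remains non-empty, because $\dim\mathfrak a/\mathfrak a_0=2$.

By $(\dagger)$ and Lemma 1(b), $\mathfrak a$ contains the expansion of no non-zero holomorphic field. So $(X,S,\mathfrak a,\chi)$ is a datum. By Lemma 3, the principal parts of $\mathcal A$ at $P$ have codimension $\dim V(\mathfrak a)=\operatorname{codim}\mathfrak a+3\gamma-3$. By Lemma 1(b) this number is $n-2$, which gives (3.1).

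*Step 5. Dependence on $\mathbf u$.* The space $\mathcal A_0$ contains no non-zero field with only simple poles. By Lemma 3, the matrix $(q_j(P_i))$ is therefore invertible. So the fields $\tilde f,\tilde g$ of Proposition 1 are defined and regular for $\mathbf u$ near $\mathbf p$, where we identify $u_i$ with $\pi(u_i)$.

Put $\delta=f-\pi^*\tilde f$. By Lemma 1(a), $(\dagger)$ and the definition of $\chi$, all $\mathbf u$-derivatives of $\delta$ at $\mathbf p$ lie in $\mathcal A_0$, including the one of order zero.

Suppose that the derivatives of order less than $l$ vanish at $\mathbf p$. Then the residues of $\delta$ at $\lambda=u_i$ vanish to order $l$ at $\mathbf p$. Hence the derivatives of $\delta$ of order $l$ have at most simple poles at the $p_i$, and they vanish by Lemma 1(b). By induction $\delta=0$. The same argument applies to $g$. $\square$

**Theorem 2.** Suppose that the systems (3.2) attached to two data are related, on some open sets, by a point transformation $\mathbf u\mapsto\mathbf u'$. Then the data are isomorphic. Thus integrable systems, up to point transformations and analytic continuation, correspond bijectively to isomorphism classes of data.

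**Proof.** Both systems are diagonal with distinct speeds. After renumbering, the transformation therefore has the form $u_i'=\varphi_i(u_i)$, and $a_1'=a_1$. By (2.3), $\varphi_1$ carries the field $k_1$ on $U_1$ to $k_1'$, for all $u_2,\dots,u_n$.

Differentiate in these variables and use Lemma 1(c). We see that $\varphi_1$ carries $\mathcal C_1$ onto $\mathcal C_1'$. It preserves $\chi$, since $\chi(\hat k_1)=(-a_1,1)$.

The space $\mathcal C_1$ consists of all fields with expansion in $\mathfrak a$ that are holomorphic outside $u_2,\dots,u_n$. Indeed, subtracting derivatives of $k_1$ reduces any such field to one with simple poles, hence to a multiple of $k_1$. In particular, the ratios of elements of $\mathcal C_1$ generate the function field of $X$. So $\varphi_1$ extends to an isomorphism $X\to X'$.

By approximation, $S$ is the set of common zeros of $\mathcal C_1$, and $\mathfrak a=\hat{\mathcal C}_1+W(N)$ for all large $N$. Hence the isomorphism matches $S$, $\mathfrak a$ and $\chi$ with their counterparts. The last statement now follows from Theorem 1 and Proposition 1. $\square$

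In particular, system (3.5) has no rational Lax pair of the kind considered here, even after a change of variables.

We turn to the conjecture of [8]. In Section 2 of that paper, with $\Omega\subset\mathbb C$, a Lax pair is written as
$$f=\sum_i\phi_i^*\,h_i(\lambda,u_i),\qquad g=\sum_i\psi^*_i\,h_i(\lambda,u_i),$$
where
$$\sum_iq_{j,i}(u_i)\phi_i^*=\delta_{j,n-2},\qquad\sum_iq_{j,i}(u_i)\psi_i^*=\delta_{j,n-1},\qquad j=0,\dots,n-1.$$
Here $q_{0,i}=1$, and $h_i(\lambda,u)$ has a simple pole at $\lambda=u$. The conjecture says that $h_i$ and $q_{j,i}$ do not depend on $i$.

**Corollary 1.** For every $n$ and every Lax pair written in this form, the $h_i$ are restrictions of one meromorphic function on $\Omega\times\Omega$. For each $j$, the $q_{j,i}$ are restrictions of one meromorphic function on $\Omega$.

**Proof.** Apply Theorem 1 and pull all objects back to $\Omega$. We first claim that if $\sum_ir_i(u_i)\phi_i$ is constant, then the $r_i$ are restrictions of a single $q\in V(\mathfrak a_0)$. By (3.3), every such $q$ gives a constant sum. Subtracting the $q$ with $q(p_i)=r_i(p_i)$ for all $i$, we may assume that $r_i(p_i)=0$. The constant is then zero. Setting $u_j=p_j$ for $j\ne i$ gives $r_i=0$, which proves the claim.

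Let $\rho_i(u)$ be the residue of $h_i$ at $\lambda=u$. For generic $\mathbf u$ we have $\phi_i=\rho_i\phi_i^*$. By the claim, $q_{j,i}/\rho_i$ does not depend on $i$. The case $j=0$ shows that $\rho_i$ does not depend on $i$, and hence neither does $q_{j,i}$.

Choose generic points $w_1,\dots,w_{n-2}\in X$, so that the matrix $(q_j(w_l))_{j\le n-3}$ is invertible. By Lemma 3 there is a unique field $H(\cdot,u)$ with expansion in $\mathfrak a$, a simple pole of residue $1$ at $u$, at most simple poles at the $w_l$, and no other poles. It is rational in $u$.

The field $f-\sum\phi_iH(\cdot,u_i)$ has at most simple poles at the $w_l$ and no others, so it is zero by Lemma 3. Apply the claim to $r_i=h_i(\lambda,\cdot)/\rho_i-H(\lambda,\cdot)$ for fixed generic $\lambda$. We get
$$h_i(\lambda,u)/\rho_i(u)=H(\lambda,u)+\sum_jA_j(\lambda)q_j(u)$$
with $A_j$ independent of $i$. Evaluation at $u=p_1,\dots,p_n$ shows that the $A_j$ are meromorphic. $\square$

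**Remark 3.** For each $n$ the data involve only jets of bounded order. Put $c=\operatorname{codim}\mathfrak a_0=n+3-3\gamma$, so that $|S|\le c$. At a point $s$, call an index $m\ge-1$ *missing* if no element of $\mathfrak a_0$ supported at $s$ has leading term $e_m$. At most $c$ indices are missing. If $m\ge0$ is missing, then each pair $-1\le k<l$ with $k+l=m$ contains a missing index. Hence $m\le2c-2$ and $\mathfrak a_0\supset W(2c)$. Listing the algebras $\mathfrak a$ for a given $n$ is therefore a problem about subalgebras of finite-dimensional solvable Lie algebras. We carry it out only for $\operatorname{codim}\mathfrak a\le4$. $\square$

## 5 Examples in the cases $n=2,3,4$

Consider the following one-point algebras. Here $\alpha,\beta$ are constants, and $G$ is one of the sets
$$\varnothing,\quad\{1\},\quad\{2\},\quad\{1,2\},\quad\{1,3\},\quad\{1,4\},\quad\{2,3\}.$$

| Algebra | Codimension | Basis of characters |
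|---|---|---|
| $M_G=\{\xi\in L_0:\ \xi_k=0\text{ for }k\in G\}$ | $1+\#G$ | $\xi_0$ |
| $L_m$, $m=1,2,3$ | $m+1$ | $\xi_m,\dots,\xi_{2m}$ |
| $R_1=\{\xi\in L_1:\ \xi_2=\alpha\xi_1\}$ | 3 | $\xi_1,\ \xi_3$ |
| $R_2=\{\xi\in L_1:\ \xi_2=\alpha\xi_1,\ \xi_3=\beta\xi_1\}$ | 4 | $\xi_1,\ \xi_4$ |
| $R_3=\{\xi\in L_2:\ \xi_3=\alpha\xi_2\}$ | 4 | $\xi_2,\ \xi_4,\ \xi_5$ |
| $R_4=\{\xi\in L_2:\ \xi_4=\alpha\xi_2+\beta\xi_3\}$ | 4 | $\xi_2,\ \xi_3,\ \xi_6-2\beta\xi_5$ |

The last column follows from $[e_k,e_l]=(l-k)e_{k+l}$. For instance, the derived algebras of $R_1,R_2,R_3,R_4$ are $L_4$, $L_5$, $L_6$ and $\mathbb C(e_5+2\beta e_6)+L_7$.

We also need two algebras of codimension 4 that link different points:

(A) $\{(\xi,\xi',\xi'')\in L_0\oplus L_0\oplus L_0:\ c\xi_0+c'\xi_0'+c''\xi_0''=0\}$, where at most one of $c,c',c''$ is zero. Its characters are spanned by $\xi_0,\xi_0',\xi_0''$.

(B) $\{(\xi,\xi')\in L_0\oplus L_1:\ \xi_0=\alpha\xi_1'+\beta\xi_2'\}$, where $(\alpha,\beta)\ne(0,0)$. Its characters are spanned by $\xi_1',\xi_2'$.

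**Theorem 3.** Let $\mathfrak a$ belong to a datum, with $\operatorname{codim}\mathfrak a\le4$. In suitable local coordinates, $\mathfrak a$ is a direct sum of algebras from the table or one of the algebras (A), (B).

For subalgebras of the Witt algebra of codimension at most 3, compare [14, Section 6].

**Proof.** We work modulo $W(N)$ with $N$ large. Let $S_1$ be the set of points at which $\xi_0$ is not identically zero on $\mathfrak a$, and let $S_2=S\setminus S_1$. Choose $\tau\in\mathfrak a$ with $\tau_0\ne0$ at every point of $S_1$, and choose coordinates at these points in which $\tau$ is linear.

Then $\operatorname{ad}\tau$ is nilpotent on the nilpotent algebra
$$\mathfrak n=\bigoplus_{S_1}\mathbb Ce_0\oplus\bigoplus_{S_2}L_1$$
and invertible on $\bigoplus_{S_1}L_1$. Accordingly $\mathfrak a=\mathfrak a^0\oplus\mathfrak a^+$, where $\mathfrak a^0\subset\mathfrak n$ is a subalgebra and $\mathfrak a^+=[\tau,\mathfrak a^+]$ is an ideal. The characters of $\mathfrak a$ are those of $\mathfrak a^0$. Let $d_0$ and $d_+$ be the codimensions of $\mathfrak a^0$ and $\mathfrak a^+$ in the two summands. Then
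$$\operatorname{codim}\mathfrak a=|S_1|+2|S_2|+d_0+d_+\le4.$$
Since there are two independent characters, $|S_1|+2|S_2|\ge2$.

Suppose that $d_0=0$. Then $\mathfrak a^+$ is invariant under each $z_s\partial_{z_s}$, $s\in S_1$, so it is spanned by monomials. At each point of $S_1$ the set $G$ of omitted positive indices has at most two elements. No element of $G$ is a sum of two distinct positive integers outside $G$. This leaves the seven sets listed above, and $\mathfrak a$ is a sum of algebras $M_G$ and $L_1$.

Suppose that $d_0>0$ and $S_2=\varnothing$. Then $\mathfrak a^0$ is abelian of dimension $|S_1|-d_0\ge2$. Hence $|S_1|=3$, $d_0=1$ and $d_+=0$, which gives (A).

Finally, suppose that $d_0>0$ and $S_2\ne\varnothing$. Then $|S_2|=1$ and $d_+=0$. In a nilpotent algebra, every proper subalgebra lies in the kernel of a non-zero character. There are three possibilities.

- If $|S_1|=1$, then $d_0=1$. We get (B), $M_\varnothing\oplus R_1$ or $M_\varnothing\oplus L_2$.
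- If $S_1=\varnothing$ and $d_0=1$, we get $R_1$ or $L_2$.
- If $S_1=\varnothing$ and $d_0=2$, we get the kernel of a character of $R_1$ or $L_2$. It is $R_2$, $R_3$, $R_4$ or $L_3$. $\square$

**The case $n=2$.** By Proposition 2, $X=\mathbb P^1$, and $\operatorname{codim}\mathfrak a=3$. There are six families of algebras. The algebras $M_\varnothing\oplus M_\varnothing\oplus M_\varnothing$, $M_\varnothing\oplus L_1$ and $L_2$ give Example 1 of [8]. The algebras $M_{\{2\}}\oplus M_\varnothing$ and $M_{\{1\}}\oplus M_\varnothing$ give its Examples 2 and 3, and $R_1$ is their common degeneration. This agrees with Theorem 1 of [8].

**The case $n=3$.** Again $X=\mathbb P^1$, so every Lax pair is rational in a suitable spectral parameter. Now $\operatorname{codim}\mathfrak a=4$. The complete list consists of the twenty direct sums of total codimension 4 formed from the table, together with (A) and (B).

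The points, the local coordinates, the constants and the two independent characters are arbitrary, subject to one restriction. No non-zero field $(c_0+c_1\lambda+c_2\lambda^2)\partial_\lambda$ may have its expansion in $\mathfrak a$. In each case the system is given by (3.2).

**Example 3.** Take $R_2$ at $\lambda=\infty$, with $z=1/\lambda$, $(\alpha,\beta)\ne(0,0)$ and $\chi=(-\xi_4,-\xi_1)$. With $\mathbf u=(u,v,w)$ we find
$$k_1=1+\frac{\alpha(\lambda-v-w)+\beta}{(\lambda-v)(\lambda-w)}.$$
The system consists of the equation
$$u_t=\big(\alpha vw-\beta(v+w)\big)u_x-1-\frac{\alpha(u-v-w)+\beta}{(u-v)(u-w)}$$
and its cyclic permutations. $\square$

**The case $n=4$, positive genus.** Here $\gamma=1$ and $\operatorname{codim}\mathfrak a=2$. So $\mathfrak a$ is $L_1$ or $M_\varnothing\oplus M_\varnothing$, and in both cases the space of characters is two-dimensional. Up to point transformations and linear changes of $x,t$, there are therefore exactly two families of four-component systems with non-rational spectral curve. The first is (3.5) with $n=4$. The second is the following.

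**Example 4.** On an elliptic curve take $S=\{0,c\}$ and $\chi(\xi)=(\xi_\lambda(c),\xi_\lambda(0))$. Then
$$k_i=\frac{\sigma(\lambda)\,\sigma(c-\lambda)\,\sigma(\Sigma_i-c-\lambda)}{\sigma(c)\,\sigma(\Sigma_i-c)}\prod_{j\ne i}\frac{\sigma(u_j)}{\sigma(u_j-\lambda)},$$
and the system is
$$u_{i,t}=\frac{\sigma(\Sigma_i-2c)}{\sigma(\Sigma_i-c)}\prod_{j\ne i}\frac{\sigma(u_j)}{\sigma(u_j-c)}\;u_{i,x}-k_i(u_i),\qquad i=1,\dots,4.\qquad\square$$
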